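\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Srp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tmod}{\T\text{-}\mathrm{Mod}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
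\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\LH}{\mathbf{LH}}
\newcommand{\PS}{\mathbf{PS}}
\newcommand{\Bas}{\mathbf{Bas}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\ACat}{\mathbf{ACat}(\Loc)}
\newcommand{\AGrpd}{\mathbf{AGrpd}(\Loc)}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Dj}{Dj}

\title{Every open localic groupoid classifies a theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct classifying localic categories for theories of locally compact bundles, in a second-order logic containing both geometric and dual geometric logic. We then determine the range of the construction: the resulting classifying groupoids are, up to equivalence, exactly the open localic groupoids, and a single compact Hausdorff sort always suffices. This is an analogue of the Joyal--Tierney theorem with no hypothesis of \'etale-completeness. The open localic groupoids are also the closure under limits of the classifiers of dual geometric theories. We deduce that the latter are not reflective among localic groupoids, answering a question of Manuell and Wrigley.
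\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The classifying topos of a geometric theory is represented by an open localic groupoid \cite{JT}. The groupoids accounted for in this way are the \'etale-complete ones \cite{Mo88}, which leaves out, for instance, every non-trivial connected localic group.

Manuell and Wrigley \cite[Theorems 6.5 and 6.6]{MW} showed that the models of a geometric theory in local homeomorphisms are classified by a localic category, and that so are the models of a \emph{dual geometric} theory in proper separated bundles. For compact Hausdorff bundles with no further structure, a classifying groupoid was found independently by Henry and Townsend \cite{HT}. Townsend \cite{To} has since constructed a classifying category for locally compact bundles.

Our first result contains all of these. We introduce \emph{locally compact theories}, in which discrete, compact Hausdorff and general locally compact sorts can be mixed, and whose formulae may contain predicate variables and generalised quantifiers. Each such theory has a classifying localic category, and its core is an open groupoid (Theorem~\ref{thm:classify}).

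Our main result is the converse. We show in Theorem~\ref{thm:main} that, up to equivalence, the following classes of localic groupoids coincide:
\begin{enumerate}
\item the open localic groupoids;
\item the classifying groupoids of locally compact theories;
\item the classifying groupoids of such theories with one compact Hausdorff sort;
\item the groupoids that are localic over the classifier of compact Hausdorff bundles;
\item the closure of the dual geometric classifiers under products and pullbacks.
\end{enumerate}
Thus the compact Hausdorff classifier plays the role for all open localic groupoids that the object classifier plays for toposes.

Dual geometric logic alone does not suffice, because its models are closed under taking fixed points of extremely amenable groups. It follows that the bicategory $\D$ of dual geometric classifiers is not reflective among localic groupoids, which answers a question in \cite[\S7]{MW}. It also follows that $\D$ lacks some pullbacks, so \cite[Proposition 7.1]{MW}, whose proof is sketched there for products, does not hold for all bilimits. The main theorems of \cite{MW} are unaffected.

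\subsection*{Representing groupoids by compact spaces}

Teleman \cite{Te} embedded every topological group in the homeomorphism group of a compact Hausdorff space; see \cite{RZ} for compact structures and Polish groups. We carry out a construction of this kind fibrewise, using spaces of Lipschitz functions.

The closest precedent is Chen's representation of open $\sigma$-locally Polish groupoids as isomorphism groupoids of families of metric structures \cite[Theorem 1.5]{Ch}. From there we take the use of Ramsay's lemma on halving neighbourhoods \cite{Ra} and of Birkhoff--Kakutani metrisation, followed by a Baire category argument. Chen axiomatises the image up to Borel equivalence. Here there are no countability or separation hypotheses, and the axiomatisation is an equivalence of stacks.

\subsection*{Overview}
\begin{enumerate}
\item Section~\ref{sec:background} recalls what we need about bundles and stacks.
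\item Section~\ref{sec:forcing} contains the forcing and Baire category lemmas.
\item In Section~\ref{sec:theories} we define locally compact theories and classify their models.
\item In Section~\ref{sec:compact} we construct a compact Hausdorff bundle over any open groupoid.
\item In Section~\ref{sec:axioms} we use this bundle to axiomatise the groupoid.
\item Section~\ref{sec:limits} treats limits and completes the main theorem.
\item Section~\ref{sec:conclusion} shows that the converse extends neither to all localic groupoids nor to non-invertible arrows.
\end{enumerate}

\section{Background}\label{sec:background}

We follow the terminology of \cite{MW}, except that we assume the axiom of choice in the base topos. Arguments inside $\Sh(X)$ are constructive unless $\O X$ is Boolean.

\subsection{Bundles}

A \emph{bundle} over a locale $X$ is a map $A\to X$, and $A_T$ is its pullback along $T\to X$. Products and exponentials of bundles are taken over $X$. A \emph{cover} is an effective descent morphism, and `locally' means after pullback along a cover. An \emph{embedding} is a sublocale inclusion. We write LH for local homeomorphisms, PS for proper separated bundles, and LK for bundles that are locally compact as locales in $\Sh(X)$. We use the following standard facts.

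\begin{enumerate}[(B1)]
\item Open surjections are covers. Open maps and proper maps are stable under pullback, satisfy the Beck--Chevalley condition, and descend along covers \cite{JT,Ve,HT}. Set-indexed products of open surjections are open surjections \cite{Mo86}, and set-indexed products of PS bundles are PS \cite{Ve}. Internally, PS means compact regular.

\item A bundle $A$ is LK if and only if $T\mapsto\O(A_T)$ is represented by a bundle $\Srp^A$, if and only if $A$ is exponentiable \cite{Hy}. The LK bundles include the LH and PS bundles, are closed under finite products and $A\mapsto\Srp^A$, and descend along covers \cite[\S6]{To}.

\item Internally, for $A$ locally compact, $\Srp^A$ is the locale of rounded ideals of $(\O A,\ll)$. It has a base of opens $[b\ll U]$ for $b\in\O A$, and each generalised point $U$ is the directed join of those $b$ with $[b\ll U]$. The opens of $B^A$ are generated by the opens $[u\ll f^*v]$ for $u\in\O A$ and $v\in\O B$. Locale maps preserve directed joins of generalised points. See \cite{Hy,Vi04}.
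\end{enumerate}

If $A$ is LK, then the condition that two bundle maps $A\rightrightarrows B$ agree defines a sublocale of $X$: it is the equaliser of two sections of $B^A$. The same holds for the condition that one open of $A$ is contained in another.

\subsection{Open stacks}

Our stacks are stacks on $\Loc$ for covers, and are stacks of groupoids unless we say otherwise. Sending a localic groupoid $G$ to its stack $[G]$ of principal bundles identifies $\AGrpd$ with a full sub-bicategory of stacks (see \cite{Bu} and \cite[\S4]{HT}). We write $\LK$, $\LH$ and $\PS$ for the stacks of bundles of the three kinds, with isomorphisms.

A morphism of stacks is \emph{localic}, or a \emph{bundle}, if its pullback to any locale is a locale. By descent, representability can be checked locally. A bundle is open, an embedding, and so on, if all these pullbacks are. An \emph{open of a stack} is a morphism to $\Srp$; by (B1), opens have images along open bundles.

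An \emph{atlas} of $\X$ is an open surjective bundle $G_0\to\X$ with $G_0$ a locale. In this case $G_1=G_0\times_\X G_0\rightrightarrows G_0$ is an open groupoid and $\X\simeq[G]$. Conversely, $G_0\to[G]$ is an atlas whenever $G$ is open. We call a stack \emph{open} if it has an atlas.

\begin{lemma}\label{lem:stacks}
\begin{enumerate}[(a)]
\item A morphism between two bundles over a stack is a bundle.
\item A stack that is localic over an open stack is open.
\item Open stacks have localic diagonals and are closed under small products and pullbacks.
\item Embeddings descend along open surjections.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the pullback to a locale $X$ is a pullback of locales over $X$. For (b), pull back an atlas. For (c), the diagonal is locally a pullback of $G_1\to G_0\times G_0$. A product of atlases is an atlas by (B1), and a pullback is localic over the product. For (d), let $i'$ be the pullback of $i$ along an open surjection $q$, and let $q'$ be the other projection. If $q'^*U=i'^*V$, then $U=q'_!i'^*V=i^*q_!V$.
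\end{proof}

\section{Forcing with dense sequences}\label{sec:forcing}

Let $p\colon Y\to X$ be open. A sublocale $Z\subseteq Y$ is \emph{dense over $X$} if $U\cap Z\le p^*V$ implies $U\le p^*V$ for all opens $U$ of $Y$ and $V$ of $X$. Equivalently, $Z\to X$ is open and sends each $U\cap Z$ to $p_!U$. In particular, $Z\to X$ is then an open surjection if $p$ is. This is the fibrewise density of \cite{Jo89}.

\begin{lemma}\label{lem:baire}
Density over $X$ is preserved by base change and by arbitrary intersections. If $p_!(U\wedge O_1)\le p_!(U\wedge O_1\wedge O_2)$ for all $U$ in a base of $Y$, then the sublocale defined by the relation $O_1\le O_2$ is dense over $X$.
\end{lemma}
\begin{proof}
For base change, apply Beck--Chevalley to basic rectangles. Density says that the nucleus of $Z$ fixes every $p^*V$, and the fixed points of an intersection of sublocales are their common fixed points.

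For the last claim, the hypothesis extends to all opens $U$. The sublocale $Z$ in question is the union of $O_2$ and the closed complement of $O_1$. If $U\cap Z\le p^*V$, then $U\le O_1\vee p^*V$ and $U\wedge O_2\le p^*V$. The second inequality and the hypothesis give $U\wedge O_1\le p^*V$, so $U\le p^*V$.
\end{proof}

For an open surjection $p\colon Y\to X$, let $\Seq(Y)\subseteq Y^\N$ be the bundle of \emph{dense sequences}, defined by the relations
\[p_!U\le\bigvee_n[y_n\in U]\qquad(U\in\O Y).\]
These imply the same relations for joins of rectangles in $Y_T$. So $\Seq$ commutes with base change, and makes sense over a stack.

\begin{lemma}\label{lem:seq}
For every $m\ge0$, the sublocale $\Seq(Y)\subseteq Y^\N$ is dense over $Y^m$. In particular, $\Seq(Y)\to Y^m$ is an open surjection.
\end{lemma}
\begin{proof}
A basic open $B$ of $Y^\N$ depends only on the coordinates below some $k\ge m$. The opens $B\wedge p_!U$ and $B\wedge[y_k\in U]$ have the same image in $Y^k$, and hence in $Y^m$. Apply Lemma~\ref{lem:baire}.
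\end{proof}

The next lemma is a form of Johnstone's closed subgroupoid theorem \cite{Jo89}; compare also \cite{Ko}.

\begin{lemma}\label{lem:effective}
If $P\to\X$ is an atlas and $R=P\times_\X P\to P\times P$ is an embedding, then $\X$ is a locale.
\end{lemma}
\begin{proof}
The $R$-invariant opens form a subframe of $\O P$. Its inclusion has the saturation $\sigma=(\pi_1)_!\pi_2^*$ as left adjoint, and this satisfies Frobenius reciprocity. We obtain an open surjection $P\to Q$, and it suffices to show that $R$ is all of $R'=P\times_QP$.

The first projection sends both $R\cap(U\times V)$ and $R'\cap(U\times V)$ to $U\wedge\sigma V$. So $R$ is dense in $R'$ over $P$ for the first projection and, by symmetry, for the second. Consider the open surjection $P\times_QP\times_QP\to R'$ given by $(x,y,z)\mapsto(x,z)$. By Lemma~\ref{lem:baire}, the sublocales $\{xRy\}$ and $\{yRz\}$ are dense over $R'$, and so is their intersection. This intersection therefore surjects onto $R'$. By transitivity it maps into $R$.
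\end{proof}

\section{Locally compact theories}\label{sec:theories}

\subsection{The generic based bundle}

A \emph{basis} of an LK bundle $A\to X$ is a sequence of opens $\beta_n$ of $A$ and $\kappa_n$ of $\Srp^A$ such that
\begin{equation}\label{eq:basis}
U=\bigvee_n\kappa_n(U)\wedge\beta_n
\end{equation}
for every $T\to X$ and every $U\in\O(A_T)$. This notion and the equations \eqref{eq:nucleus} below are adapted from Taylor \cite{Ta}. Let $\Bas$ be the stack of LK bundles with a basis. The morphism $\Bas\to\LK$ is localic, since \eqref{eq:basis} equates two maps $\Srp^A\to\Srp^A$.

\begin{lemma}\label{lem:bas}
The stack $\Bas$ is a locale. A based bundle over $X$ is determined, up to unique isomorphism, by the opens $\kappa_n(\tau(\beta))$ of $X$, where $\tau$ ranges over finite lattice terms.
\end{lemma}
\begin{proof}
Let $Z=\Srp^\N$, with coordinates $z_n$. Given $\nu\colon\Srp^Z\times X\to\Srp^\N$, put $\theta^\nu=\bigvee_n\nu_n(\theta)\wedge z_n$. As $\Srp^Z$ is locally compact, there is a locale of those $\nu$ which satisfy
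\begin{equation}\label{eq:nucleus}
\nu(\theta\wedge\eta)=\nu(\theta^\nu\wedge\eta^\nu),\qquad
\nu(\theta\vee\eta)=\nu(\theta^\nu\vee\eta^\nu).
\end{equation}
We show that it represents $\Bas$.

Given a basis, the $\beta_n$ embed $A$ in $Z\times X$. In particular, based bundles have no non-trivial automorphisms. Put $\nu_n(\theta)=\kappa_n(\theta|_A)$. Then $\theta^\nu|_A=\theta|_A$, so \eqref{eq:nucleus} holds. Moreover $\theta|_A=\eta|_A$ if and only if $\nu(\theta)=\nu(\eta)$, so $\nu$ determines $A$ and its basis.

Conversely, let $\nu$ satisfy \eqref{eq:nucleus} and let $T\to X$. Taking $\eta=\theta$ gives $\nu(\theta^\nu)=\nu(\theta)$. By \eqref{eq:nucleus} and preservation of directed joins, the kernel of $\nu$ is a frame congruence on $\O(Z\times T)$. It is generated by the pairs $(\theta,\theta^\nu)$. Internally, every $\theta$ is a directed join of finite lattice terms in the $z_n$, so the pairs in which $\theta$ is such a term already generate it. The corresponding sublocales are therefore the pullbacks $A_T$ of a single $A\subseteq Z\times X$.

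Each congruence class contains exactly one fixed point of $\theta\mapsto\theta^\nu$. Hence $T\mapsto\O(A_T)$ is represented by an equaliser in $\Srp^Z\times X$, and $A$ is LK. The $z_n$ and $\nu_n$ induce a basis that gives back $\nu$. Finally, $\nu$ is determined by its values on finite lattice terms.
\end{proof}

We produce bases from dense sequences in two auxiliary bundles. For $A$ an LK bundle, let $W(A)\subseteq\Srp^A\times\Srp^{\Srp^A}$ consist of the pairs $(\beta,\kappa)$ such that $\kappa(U)\wedge\beta\le U$ for all $U$. For $K$ a PS bundle, let $\Dj(K)\subseteq\Srp^K\times\Srp^K$ consist of the pairs $w=(w^+,w^-)$ of disjoint opens. Both constructions commute with base change.

\begin{lemma}\label{lem:aux}
\begin{enumerate}[(a)]
\item $W(A)\to X$ is an open surjection, and every dense sequence in $W(A)$ is a basis of $A$.
\item $\Dj(K)\to X$ is an LK open surjection. Every dense sequence $(w_n)$ in it gives a basis of $K$, with $\beta_n=w_n^+$ and $\kappa_n(U)=\forall x.\,(w_n^-(x)\vee U(x))$.
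\end{enumerate}
\end{lemma}
\begin{proof}
We work in $\Sh(X)$. A locale with a point maps to $1$ by an open surjection provided that each basic open is a join of opens containing points. Both our locales have the point $(0,0)$.

(a) Every generalised $\kappa$ equals $\bigvee_{c\in\O A}\kappa(c)\wedge[c\ll-]$. Hence $W(A)$ has a base of opens
\[O=[b\ll\beta]\wedge\kappa(c_1)\wedge\dots\wedge\kappa(c_r).\]
Let $\pi$ be the proposition that some $b'$ satisfies $b\ll b'\ll c_i$ for all $i$. At a generalised point of $O$ we have $\beta\le c_i$ for all $i$, and $b\ll b'$ for some $b'$ with $[b'\ll\beta]$. So $O\le\pi$. If $\pi$ holds, then $O$ contains the point $(b',[b'\ll-])$. This proves the first claim.

Now take a dense sequence and, over any base, opens $b\ll b'\ll U$. The open $[b\ll\beta]\wedge\kappa(U)$ contains $(b',[b'\ll-])$, so it contains a term of the sequence. This gives \eqref{eq:basis}.

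(b) Let $w$ be a generalised point of $\Dj(K)$ with $[u\ll w^+]$ and $[v\ll w^-]$. By compact regularity there are $u',v'\in\O K$, disjoint from $u,v$ respectively, with $u'\vee w^+=1=v'\vee w^-$. Then $u'\vee v'=1$ over the domain of $w$. By Beck--Chevalley, the proposition $u'\vee v'=1$ is true there, and it implies $u\wedge v=0$.

Conversely, a directed join of disjoint pairs is disjoint. So $\Dj(K)$ is the locale of rounded ideals of the set of disjoint pairs under $\ll$. Such a locale has a completely distributive frame, so is locally compact, and its basic opens are joins of opens containing principal rounded ideals \cite{Vi93}.

For the last claim, $\kappa_n(U)\wedge\beta_n\le U$ by disjointness. If $b\ll b'\ll U$, then the open $[b\ll w^+]\wedge[w^-\vee U=1]$ contains $(b',\neg b')$, and so contains some $w_n$.
\end{proof}

\begin{proposition}\label{prop:open}
The stacks $\LK$, $\LH$ and $\PS$ are open, as is the stack of PS bundles that are open maps. The bundle $\Seq(\Dj(-))$ over $\PS$ is a locale.
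\end{proposition}
\begin{proof}
The open surjection $\Seq(W(-))\to\LK$ factors through $\Bas$. Its domain is a locale by Lemmas~\ref{lem:stacks}(a) and~\ref{lem:bas}, so it is an atlas.

An LK bundle $A\to X$ is open (respectively, proper) exactly when $\Srp\times X\to\Srp^A$ has a left (respectively, right) adjoint. Its diagonal is open exactly when there is a symmetric open $e$ of $A\times A$ with $e(x,x)=1$ and $e(x,y)\wedge U(x)\le U(y)$. Its diagonal is closed exactly when there is a symmetric open $d$ with $d(x,x)=0$ and $U(x)\le d(x,y)\vee U(y)$. In each case the witness is unique, and is an open of an LK bundle subject to inequalities between opens of LK bundles. So the other three stacks are localic over $\LK$, and hence open.

Finally, $\Seq(\Dj(-))$ is a bundle over $\LK$ with a morphism to $\Bas$ over $\LK$, so it too is a locale.
\end{proof}

\subsection{Syntax and models}

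\begin{definition}
A \emph{signature} consists of a set of sorts, each of kind LK, LH or PS, together with sets of function symbols, relation symbols marked as open or closed, and \emph{quantifier symbols}. All arities are finite lists of sorts.

A \emph{structure} over $X$ interprets sorts as bundles of the stated kind, function symbols as bundle maps, and relation symbols as open or closed sublocales of products. It interprets a quantifier symbol $Q$ of arity $(A_1,\dots,A_r)$ as an open of $\Srp^{A_1}\times\dots\times\Srp^{A_r}$.

A \emph{homomorphism} $h\colon M\to N$ is a family of bundle maps, one for each sort, which preserves functions and relations and satisfies
\[Q^M(h^*U_1,\dots,h^*U_r)\le Q^N(U_1,\dots,U_r).\]
\end{definition}

\begin{definition}
There are variables $x$ of each sort $A$, predicate variables $U$ of type $\Srp^A$ and, when $A$ is PS, variables $w$ of type $\Dj(A)$. \emph{Formulae} are built from:
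\begin{enumerate}
\item $R(\vec t\,)$ for open $R$, and $\neg R(\vec t\,)$ for closed $R$;
\item $t=t'$ in LH sorts, $t\ne t'$ in PS sorts, and $U(t)$, $w^+(t)$, $w^-(t)$;
\item finite conjunctions and set-indexed disjunctions;
\item $\exists x$ over LH sorts, $\forall x$ over PS sorts, and $\exists w$;
\item $Q(\lambda x_1.\phi_1,\dots,\lambda x_r.\phi_r)$.
\end{enumerate}
A \emph{locally compact theory} $\T$ is a set of sequents $\phi\vdash\psi$ in finite contexts.
\end{definition}

In a structure, a context denotes an LK bundle and a formula denotes an open of it. Here $\exists$ is the image along an open projection, and $\forall$ is the right adjoint to pullback along a proper one. By (B1) and Lemma~\ref{lem:aux}, this interpretation commutes with base change. A \emph{model} is a structure in which $\phi\le\psi$ for each sequent. Since bundles of each kind descend, as do maps and inequalities between them, the models form a stack of categories $\Tmod$. We write $\Tmod_\cong$ for its core.

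A model over a localic category $H$ is a model $M$ over $H_0$ with a homomorphism $s^*M\to t^*M$ that respects identities and composition. These form a category $\Tmod(H)$.

\begin{example}
Geometric theories, with their LH-models, are locally compact theories. So are dual geometric theories, with their PS-models: replace each formula by its complement, which turns $=,\bigwedge,\vee,\exists$ into $\ne,\bigvee,\wedge,\forall$, and reverse the sequents. One LK sort with no symbols gives the stack of \cite{To}. An equation $t=t'$ in any sort is expressed by $U(t)\dashv\vdash U(t')$. So there is also, for instance, a theory of locally compact groups acting on compact Hausdorff locales.
\end{example}

\subsection{The universal property}

\begin{theorem}\label{thm:classify}
For every locally compact theory $\T$ there are a localic category $G(\T)$ and a model $E$ over it such that pulling back $E$ gives an equivalence
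\[\ACat(H,G(\T))\simeq\Tmod(H),\]
pseudonatural in the localic category $H$. The core of $G(\T)$ is an open groupoid representing $\Tmod_\cong$.
\end{theorem}
\begin{proof}
The interpretations of the sorts form a product of copies of $\LK$, $\LH$ and $\PS$, which is an open stack. Interpreting the symbols amounts to choosing a section of a product of exponentials, and each sequent defines a sublocale. So $\Tmod_\cong$ is localic over an open stack, and has an atlas $G_0$. Let $E$ be the corresponding model over $G_0$.

The homomorphisms $\pi_1^*E\to\pi_2^*E$ are represented by a sublocale $G_1$ of a product of exponentials over $G_0\times G_0$. Composition makes $G_1\rightrightarrows G_0$ a localic category $G(\T)$, over which $E$ is a model. Its core is the kernel pair of the atlas, and so is open.

By the Yoneda lemma, pullback of $E$ is a fully faithful functor from the category of internal functors $H\to G(\T)$ to $\Tmod(H)$. Its essential image consists of the models whose underlying model over $H_0$ is a pullback of $E$. Any model over $H$ acquires this property after pullback along the surjective weak equivalence whose object part is $H_0\times_{\Tmod_\cong}G_0\to H_0$.

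The rest is as in \cite[\S6]{MW}. Pullback along a surjective weak equivalence is an equivalence on bundles with an action \cite[Theorem 5.4]{MW}, and hence, by descent, on models. So our functor extends pseudonaturally to anafunctors, and the extension is essentially surjective. It is fully faithful because 2-cells between anafunctors are the internal transformations over their common refinement \cite[\S1.4]{MW}.
\end{proof}

\begin{remark}
The class of sorts cannot be enlarged. Suppose that a class of bundles containing $\Srp\to1$, with all bundle maps, is classified by a localic category. Then the functor of maps between any two members is locally representable, and so representable. Thus $\Srp^A$ exists for every member $A$, and $A$ is LK.
\end{remark}

\section{Compact Hausdorff bundles over an open groupoid}\label{sec:compact}

Fix an open stack $\G$.

\subsection{Entourages}

\begin{lemma}\label{lem:good}
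There is an atlas $G_0\to\G$ such that the clopens form a base of $G_0$ and every open cover of $G_0$ has a disjoint open refinement.
\end{lemma}
\begin{proof}
Let $X$ be any atlas, let $B$ be the set $\O X$, and let $G_0$ be the locale of dense sequences in $\coprod_{U\in B}U\to X$. This is an atlas by Lemma~\ref{lem:seq}. It is a sublocale of $X\times B^\N$ on which each $U\in\O X$ equals $\bigvee_n[b_n=U]$. So it embeds in $B^\N$, and the clopen cylinders determined by finite strings form a base. Given an open cover, consider the minimal strings whose cylinders lie in a member of the cover. Their cylinders are disjoint and cover $G_0$.
\end{proof}

Let $G$ be the groupoid of such an atlas, with unit map $e$. An \emph{entourage} is a symmetric open $E$ of $G_1$ with $e^*E=1$. For a bundle $\X\to\G$, the groupoid acts on the locale $Z=\X\times_\G G_0$. For $O\in\O Z$, let $E[O]$ be the image of $E\times_{G_0}O$ under the action, which is an open map.

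\begin{lemma}\label{lem:entourage}
\begin{enumerate}[(a)]
\item Each entourage $E$ contains $F\circ F\circ F$ for some entourage $F$.
\item Each open $O'$ of $Z$ is a join of opens $O$ such that $E[O]\le O'$ for some entourage $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is Ramsay's argument. The preimage of $E$ under composition is a join of rectangles. Restricting to pairs of units, we find opens $V_i$ with $V_i\circ V_i\le E$ and $\bigvee_ie^*V_i=1$. Choose a disjoint cover by opens $C_j\le e^*V_{i(j)}$. Then
\[F=\bigvee_jV_{i(j)}\wedge s^*C_j\wedge t^*C_j\]
contains the units and satisfies $F\circ F\le E$. Replace $F$ by $F\wedge F^{-1}$, and apply the construction twice.

(b) Write $p\colon Z\to G_0$ for the projection. The preimage of $O'$ under the action is a join of rectangles $V\times O_1$. Restricting to units shows that $O'$ is the join of the opens $O=O_1\wedge p^*C$, where $V\times O_1$ is such a rectangle and $C\le e^*V$ is clopen. Any entourage $E\le V\vee s^*\neg C$ satisfies $E[O]\le O'$.
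\end{proof}

\subsection{Lipschitz functions}

A \emph{scale} is a sequence $\E=(E_n)$ of entourages with $E_0=G_1$ and $E_{n+1}^3\le E_n$. By Lemma~\ref{lem:entourage}(a), every entourage is the term $E_1$ of some scale.

For $x\colon X\to\G$, put $Y_x=X\times_\G G_0$, so that $Y_x\to X$ is an open surjection. Two points $y,y'$ of $Y_x$ over the same point of $X$ determine an arrow of $G$. We write $yEy'$ if this arrow lies in $E$. Let $K_\E(x)$ be the set of maps $f\colon Y_x\to[0,1]$ such that
\begin{equation}\label{eq:lip}
yE_ny'\ \Longrightarrow\ |f(y)-f(y')|\le2^{-n}\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{lem:lip}
The functor $K_\E$ is a PS bundle over $\G$. For each open $O$ of $Y_x$, the functions vanishing on $O$ form a closed sub-bundle $C_O$ of $x^*K_\E$. For sections $y,y'$ of $Y_x$ we have the following inequalities between opens of $X$:
\begin{enumerate}[(a)]
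\item $\bigl[\forall f\in K_\E.\ |f(y)-f(y')|<\tfrac14\bigr]\le[yE_1y']$;
\item $\bigl[\forall f\in C_O.\ f(y)<\tfrac14\bigr]\le\bigl[y\in E_1[O]\bigr]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor is a sheaf and the claims are local. So by Lemma~\ref{lem:seq} we may assume that $Y_x$ has a dense sequence $(y_k)$. The sequences $(f_k)$ satisfying \eqref{eq:lip} for the pairs $(y_k,y_l)$ form a closed sublocale of $[0,1]^\N\times X$. We show that, over any base, each of them extends uniquely to an element of $K_\E$.

Let $y$ be a generalised point of $Y_x$. By density, for each $n$ there is $k$ with $yE_{n+1}y_k$. If also $yE_{m+1}y_l$, then $y_kE_{\min(m,n)}y_l$, so $|f_k-f_l|\le2^{-n}+2^{-m}$. Hence there is a unique Dedekind real $f(y)$ such that $|f(y)-f_k|\le2^{-n}$ whenever $yE_{n+1}y_k$. This defines a map $f$ extending $(f_k)$, and it is the only candidate.

Suppose $yE_ny'$, and fix $m$. Since entourages are open, density gives first $k$ with $yE_{m+1}y_k$ and $y_kE_ny'$, and then $l$ with $y'E_{m+1}y_l$ and $y_kE_ny_l$. Thus $|f(y)-f(y')|\le2^{-n}+2^{1-m}$ for every $m$, which proves \eqref{eq:lip}. So $K_\E$ is PS. By the same approximation, $C_O$ is defined by the closed conditions $y_k\in O\Rightarrow f_k=0$.

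Both sides of (a) and (b) commute with base change, and every frame embeds in a complete Boolean algebra. We may therefore assume that $\O X$ is Boolean and argue classically in $\Sh(X)$. We may also assume that the sequence starts with $y_0=y$ and $y_1=y'$. The metrisation lemma \cite[Lemma 6.12]{Ke} gives a pseudometric $d$ on $\N$ such that, for $n\ge1$,
\[y_kE_ny_l\ \Longrightarrow\ d(k,l)<2^{-n}\ \Longrightarrow\ y_kE_{n-1}y_l.\]
For (a), test on $f_k=\min(1,d(k,1))$. For (b), test on $f_k=\min(1,\inf\{d(k,l)\mid y_l\in O\})$.
\end{proof}

Let $K=\prod_\E K_\E$, where the product is over all scales. This is a PS bundle over $\G$. From now on, $C_O\subseteq x^*K$ denotes the closed sub-bundle of tuples all of whose components vanish on $O$. Over $G_0$, the bundle $Y_x$ has a tautological section. We write $f_\E(1)$ for the value there of the $\E$-component of $f$.

\begin{proposition}\label{prop:localic}
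The morphism $\G\to\PS$ classifying $K$ is localic.
\end{proposition}
\begin{proof}
Let $H_1=G_0\times_\PS G_0$ be the locale of isomorphisms between fibres of $K$, and let $\iota\colon G_1\to H_1$ be given by the action. We first show that $\iota$ is an embedding.

For a scale $\E$, put
\[E'=\bigl\{\theta\in H_1\bigm|\forall f.\ |(\theta f)_\E(1)-f_\E(1)|<\tfrac14\bigr\}.\]
This is open because $K$ is proper. It contains the units, and $\iota^*E'\le E_1$ by Lemma~\ref{lem:lip}(a).

The map $\mu\colon H_1\times_{G_0}G_1\to H_1$ given by $(\theta,g)\mapsto\theta\circ\iota(g)$ is open. Indeed, the change of coordinates $(\theta,g)\mapsto(\theta\circ\iota(g),g)$ identifies it with a pullback of $s\colon G_1\to G_0$. The pullback of $\mu$ along $\iota$ is the composition map of $G$, since $\theta\circ\iota(g)=\iota(g')$ means that $\theta=\iota(g'\circ g^{-1})$. By Beck--Chevalley, every open $O$ of $G_1$ satisfies
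\[O\le\iota^*\mu_!(E'\times O)=(\iota^*E')\circ O\le E_1[O].\]
Lemma~\ref{lem:entourage}(b), applied to $Z=G_1$, now shows that $\iota^*$ is surjective.

Given a locale $X\to\PS$, the stack $\G\times_\PS X$ has the atlas $P=G_0\times_\PS X$, with kernel pair $G_1\times_{G_0}P$. The map from this kernel pair to $P\times_XP\cong H_1\times_{G_0}P$ is a pullback of $\iota$. So the kernel pair embeds in $P\times P$, and $\G\times_\PS X$ is a locale by Lemma~\ref{lem:effective}.
\end{proof}

\section{The theory of an open groupoid}\label{sec:axioms}

We keep $\G$ and $K$ as above. Take the signature with one PS sort and a quantifier symbol for each open of each of the stacks $(\Srp^K)^r$, $r\ge0$. These opens form a set, since they are determined by their pullbacks over $G_0$. The bundle $K$ carries a tautological structure $M$ over $\G$.

Fix variables $w_0,w_1,\dots$ of type $\Dj$. Let $\Phi$ be the set of finite conjunctions of formulae of the forms
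\[\forall x.\,\tau\qquad\text{and}\qquad Q(\lambda x.\tau_1,\dots,\lambda x.\tau_r),\]
where $\tau$ and the $\tau_j$ are finite lattice combinations of the $w_i^\pm(x)$.

\begin{lemma}\label{lem:type}
Let $N$ and $N'$ be structures over a locale, each with a dense sequence $(w_n)$ in $\Dj$ of its sort. If every formula in $\Phi$ has the same value on the two sequences, then there is a unique isomorphism $N\cong N'$ matching them.
\end{lemma}
\begin{proof}
Form the bases of Lemma~\ref{lem:aux}(b). The opens $\kappa_n(\tau(\beta))$ are values of formulae in $\Phi$. So Lemma~\ref{lem:bas} gives an isomorphism of the sorts matching the bases, and it is the only one matching the $\beta_n=w_n^+$. It also matches the opens $w_n^-=\bigvee_m\kappa_m(w_n^-)\wedge\beta_m$, because $\kappa_m(w_n^-)$ is the value of a formula in $\Phi$.

Finally, by \eqref{eq:basis} and preservation of directed joins,
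\[Q(U_1,\dots,U_r)=\bigvee_{F_1,\dots,F_r}\Bigl(Q\bigl(\textstyle\bigvee_{m\in F_1}\beta_m,\dots,\bigvee_{m\in F_r}\beta_m\bigr)\wedge\displaystyle\bigwedge_j\bigwedge_{m\in F_j}\kappa_m(U_j)\Bigr),\]
where the $F_j$ range over finite subsets of $\N$. So the isomorphism matches each $Q$.
\end{proof}

Let $\T_\G$ be the set of all sequents valid in $M$ that have the form
\begin{equation}\label{eq:axiom}
\phi\ \vdash_{w_0,\dots,w_{m-1}}\ \bigvee_{\psi\in J}\exists w_m\exists w_{m+1}\cdots\,\psi .
\end{equation}
Here $\phi\in\Phi$ involves only the displayed context, $J\subseteq\Phi$, and in each $\psi$ we quantify the finitely many variables outside the context.

\begin{theorem}\label{thm:converse}
The structure $M$ induces an equivalence $\G\simeq\T_\G\text{-}\mathrm{Mod}_\cong$.
\end{theorem}
\begin{proof}
Let $P=\Seq(\Dj(K))$, a bundle over $\G$. It is the pullback along $\G\to\PS$ of the locale $\Seq(\Dj(-))$, so it is a locale by Proposition~\ref{prop:localic}. Each $\phi\in\Phi$ defines an open $\phi_P$ of $P$.

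We claim that these opens form a base. An open of $P$ is the image of its pullback along the open surjection $G_0\times_\G P\to P$. This pullback is a join of opens that come from the locales $G_0\times_\G(\Srp^K)^{2n}$. The image in $(\Srp^K)^{2n}$ of any such open is one of our symbols $Q$. By Beck--Chevalley, the corresponding image in $P$ is $Q(w_0^+,w_0^-,\dots,w_{n-1}^+,w_{n-1}^-)_P$. This proves the claim.

\emph{Full faithfulness.} The morphism is faithful because $\G\to\PS$ is localic. Let $x,x'\colon X\to\G$, and let $\theta\colon x^*M\to x'^*M$ be an isomorphism. Locally we can choose a dense sequence in $\Dj(x^*K)$ and transport it along $\theta$. We obtain two maps into $P$ that agree on every $\phi_P$, and hence are equal. So there is an isomorphism $x\cong x'$ in $\G$ matching the two sequences. It induces $\theta$ by the uniqueness in Lemma~\ref{lem:type}, and it descends to $X$ by faithfulness.

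\emph{Local essential surjectivity.} Let $N$ be a model over $X$, and let $Y\to X$ be the bundle $\Dj$ of its sort. Suppose that $\phi_P\le\bigvee_{\psi\in J}\psi_P$. For any sufficiently large $m$, take images along the open surjection $P\to\Dj(K)^m$. By the density in Lemma~\ref{lem:seq}, the result is that \eqref{eq:axiom} is valid in $M$. So it is valid in $N$.

Every basic open $B$ of $Y^\N$ comes from $Y^m$ for some such $m$. By \eqref{eq:axiom}, the opens $B\wedge\phi$ and $B\wedge\phi\wedge\bigvee J$ have the same image in $Y^m$, and hence in $X$. Lemma~\ref{lem:baire} shows that the relation $\phi\le\bigvee J$ defines a sublocale of $Y^\N$ that is dense over $X$.

Let $X'$ be the intersection of $\Seq(Y)$ with all these sublocales. Then $X'\to X$ is an open surjection. The opens $\phi_P$ form a base closed under finite meets, and $X'$ satisfies every covering relation between them. So there is a map $u\colon X'\to P$ with $u^*\phi_P=\phi_{X'}$ for all $\phi\in\Phi$. By Lemma~\ref{lem:type}, $N_{X'}$ is isomorphic to the pullback of $M$ along $X'\to P\to\G$.

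A fully faithful, locally essentially surjective morphism of stacks is an equivalence.
\end{proof}

\section{Limits of dual geometric classifiers}\label{sec:limits}

Let $\D$ be the class of stacks $\Tmod_\cong$ for dual geometric theories $\T$, and let $\overline\D$ be its closure under small products and pullbacks. Every member of $\overline\D$ is open, by Theorem~\ref{thm:classify} and Lemma~\ref{lem:stacks}. For a set $I$, let $\PS_I\in\D$ classify a PS bundle with an $I$-indexed family of closed sub-bundles.

\begin{proposition}\label{prop:limits}
If $\G\in\overline\D$ and $\X\to\G$ is localic, then $\X\in\overline\D$.
\end{proposition}
\begin{proof}
Apply Section~\ref{sec:compact} to $\G$, and put $Z=\X\times_\G G_0$.

Suppose first that $\X\to\G$ is an embedding, so that $Z\subseteq G_0$. The closed sub-bundles $C_O\subseteq K$, for $O\in I=\O G_0$, define a morphism $\G\to\PS_I$. Consider the pairs of opens $O_2\le O_1$ that have the same restriction to $Z$. The inclusions $C_{O_2}\subseteq C_{O_1}$ for these pairs form a dual geometric theory. Pulling back its classifier gives a full substack $\X'\subseteq\G$ that lies in $\overline\D$ and contains $\X$. We show that $\X'=\X$.

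Let $x\colon X\to\X'$, and write $p\colon Y_x\to X$ for the projection. For each of our pairs and every entourage $E$, Lemma~\ref{lem:lip}(b) gives $O_1\le E[O_2]$ in $Y_x$. If $E[U']\le U$, then by symmetry of $E$,
\[p_!(U'\wedge O_1)\le p_!(U'\wedge E[O_2])=p_!(E[U']\wedge O_2)\le p_!(U\wedge O_2).\]
By Lemma~\ref{lem:entourage}(b), it follows that $p_!(U\wedge O_1)\le p_!(U\wedge O_2)$ for every open $U$. The preimage of $Z$ in $Y_x$ is defined by the relations $O_1\le O_2$, so it is dense over $X$ by Lemma~\ref{lem:baire}. Thus $x$ locally factors through $Z$, and lies in $\X$.

In general, put $I=\O Z$ and $\M=\G\times_\PS\PS_I\in\overline\D$. Each $O\in I$ defines a closed sub-bundle $C_O$ of the pullback of $K$ to $\X$. This gives a morphism $\X\to\M$ of bundles over $\G$, and by the first case it suffices to show that it is an embedding. By Lemma~\ref{lem:stacks}(d), we can check this for $Z\to\M\times_\G G_0$. The codomain has an open $[\forall f\in C_O.\ f_\E(1)<\frac14]$ for each $O$ and $\E$. Its preimage in $Z$ contains $O$, and is contained in $E_1[O]$ by Lemma~\ref{lem:lip}(b). By Lemma~\ref{lem:entourage}(b), these preimages generate $\O Z$.
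\end{proof}

\begin{theorem}\label{thm:main}
For a stack of groupoids $\X$ on $\Loc$, the following are equivalent.
\begin{enumerate}
\item $\X$ is represented by an open localic groupoid.
\item $\X\simeq\Tmod_\cong$ for a locally compact theory $\T$.
\item $\X\simeq\Tmod_\cong$ for such a theory with one PS sort and only quantifier symbols.
\item There is a localic morphism $\X\to\PS$.
\item $\X$ is obtained from dual geometric classifiers by small products and pullbacks.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:converse} gives (1)$\Rightarrow$(3), the implication (3)$\Rightarrow$(2) is trivial, and Theorem~\ref{thm:classify} gives (2)$\Rightarrow$(1). Propositions~\ref{prop:localic} and~\ref{prop:limits} give (1)$\Rightarrow$(4)$\Rightarrow$(5), and we noted (5)$\Rightarrow$(1) above.
\end{proof}

\subsection{Dual geometric logic does not suffice}

We use Pestov's theorem \cite{Pe} that the group $\Gamma=\Aut(\Q,<)$, with the topology of pointwise convergence on the discrete set $\Q$, is \emph{extremely amenable}. That is, every continuous action of $\Gamma$ on a non-empty compact Hausdorff space has a fixed point.

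\begin{proposition}\label{prop:notdual}
The open stack $\X$ of PS bundles that are open maps does not lie in $\D$.
\end{proposition}
\begin{proof}
Suppose that $\X\simeq\Tmod_\cong$ with $\T$ dual geometric, and let $M$ be the model over $1$ corresponding to the space $2^\Q$. The localic groups $\Aut(2^\Q)$ and $\Aut(M)$ are isomorphic. The space of points of the former is the homeomorphism group of $2^\Q$ with the compact-open topology. So the action of $\Gamma$ on $2^\Q$ yields a continuous action by automorphisms on the compact Hausdorff spaces that interpret the sorts of $M$.

Let $M^\Gamma$ be the substructure of fixed points. By induction, a tuple of fixed points satisfies a dual geometric formula in $M^\Gamma$ if and only if it does so in $M$. The only non-trivial step is $\exists$. There, the witnesses in $M$ form a compact invariant set, which contains a fixed point if it is non-empty. Hence $M^\Gamma$ is a model.

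Let $0$ be the closed point of $\Srp$, and consider the closed substructure
\[N=(\{0\}\times M)\cup(\Srp\times M^\Gamma)\]
of the constant structure $\Srp\times M$. Its two fibres are $M$ and $M^\Gamma$, so it is a model over $\Srp$. Each $\gamma\in\Gamma$ acts on $N$, and acts trivially over the open point.

Transporting this back to $\X$ gives an open PS bundle $L\to\Srp$ with closed fibre $2^\Q$. It has an automorphism that restricts to $\gamma$ on the closed fibre and to the identity on the open fibre. The equaliser of this automorphism and the identity is closed, since $L$ is separated. It contains the open fibre, which is dense since $L\to\Srp$ is open. So every $\gamma$ acts trivially on $2^\Q$, which is absurd.
\end{proof}

\begin{corollary}
The bicategory $\D$ does not have all bipullbacks, and the inclusion $\D\hookrightarrow\AGrpd$ has no left biadjoint.
\end{corollary}
\begin{proof}
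Disjoint unions of theories show that $\D$ is closed under products. Since $\D\ne\overline\D$ by Theorem~\ref{thm:main} and Proposition~\ref{prop:notdual}, it is not closed under pullbacks in $\AGrpd$. It is therefore not reflective. Every locale lies in $\D$, as one sees by taking complements in a frame presentation. So any bilimit in $\D$ is also a bilimit of stacks, and some bipullback fails to exist in $\D$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One might hope to drop openness from Theorem~\ref{thm:main}, or to extend the converse from groupoids to categories. Neither is possible.

\subsection*{Groupoids that are not open}

\begin{example}
Let $C$ be the three-point chain $0<1<2$, and let $G_0=\Srp\sqcup\Srp\to C$ be the map onto $\{0<1\}$ and $\{1<2\}$. Let $G$ be its kernel pair, so that $[G]$ is a subsheaf of $C$. If $[G]$ were open, it would be a locale by Lemma~\ref{lem:effective}. By transitivity of the specialisation order, the map $\Srp\to C$ with image $\{0,2\}$ would then factor through $[G]$, and so locally through $G_0$. Some cover of $\Srp$ would thus factor through the monomorphism $1\sqcup1\to\Srp$. This is impossible, since covers are regular epimorphisms. So $G$ classifies no locally compact theory.
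\end{example}

\subsection*{Non-invertible arrows}

\begin{proposition}
There is a localic category with finite discrete core that is not equivalent to $G(\T)$ for any locally compact theory $\T$.
\end{proposition}
\begin{proof}
With $n,k,l$ ranging over $\N$, define countable spaces
\[X=\{x_n,x_{nkl}\}\subseteq P=X\cup\{p\},\qquad Z=\{z,z_{nk}\}\subseteq Q=Z\cup\{q_{nkl}\}\]
as follows. The points $x_{nkl}$ and $q_{nkl}$ are isolated. A basic neighbourhood of $x_n$ adds to it the $x_{nkl}$ with $k\ge k_0$. One of $z_{nk}$ adds the $q_{nkl}$ with $l\ge l_0$. One of $p$ (respectively, $z$) adds all points of $P$ (respectively, $Q$) with first index at least $n_0$. These spaces are Polish, so their finite localic products are spatial \cite{Is}.

Take four objects $a,b,c,d$, whose non-identity arrows are given by
\begin{gather*}
\Hom(a,b)=X,\quad\Hom(b,c)=\{h\},\quad\Hom(c,d)=Z,\\
\Hom(a,c)=P,\quad\Hom(b,d)=Q,\quad\Hom(a,d)=\{\alpha,\omega\},
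\end{gather*}
the last being discrete. Composition with $h$ is given by the inclusions. All composites $a\to d$ equal $\alpha$, except that $q_{nkl}\circ x_{nkl}=\omega$. The exceptional pairs form a clopen subset of $X\times Q$, so this is a localic category.

Suppose that it is equivalent to $G(\T)$. Then the four objects correspond to models over $1$ with these locales of homomorphisms. By (B3), there are a sort and opens $u,v$ of its interpretations at $a,d$ such that $u\ll\alpha^*v$ but not $u\ll\omega^*v$. We use repeatedly that $u'\ll f^*v'$ is an open condition on $f$.

Since $u\ll p^*z^*v$, there is $v_1\ll z^*v$ with $u\ll p^*v_1$. For some large $n$ we then have $u\ll x_n^*h^*v_1$, and $v_1\ll z_{nk}^*v$ for all $k$. Choose $v_2\ll h^*v_1$ with $u\ll x_n^*v_2$. For some large $k$ we have $u\ll x_{nkl}^*v_2$ for all $l$. Since $v_2\ll(z_{nk}\circ h)^*v$, we have $v_2\ll q_{nkl}^*v$ for some large $l$. Hence $u\ll x_{nkl}^*q_{nkl}^*v=\omega^*v$, a contradiction.
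\end{proof}

We have not characterised the localic \emph{categories} that classify locally compact theories. We also do not know whether Theorem~\ref{thm:main} holds over an arbitrary base topos with a natural numbers object, since Section~\ref{sec:compact} uses excluded middle and choice.

\begin{thebibliography}{99}
\bibitem{Bu} M.~Bunge. An application of descent to a classification theorem for toposes. \emph{Math. Proc. Cambridge Philos. Soc.}, 107, 1990.
\bibitem{Ch} R.~Chen. Representing Polish groupoids via metric structures. arXiv:1908.03268.
\bibitem{HT} S.~Henry and C.~Townsend. A classifying groupoid for compact Hausdorff locales. arXiv:2310.07785.
\bibitem{Hy} J.~M.~E. Hyland. Function spaces in the category of locales. In \emph{Continuous Lattices}, Lecture Notes in Math. 871. Springer, 1981.
\bibitem{Is} J.~R. Isbell. Atomless parts of spaces. \emph{Math. Scand.}, 31, 1972.
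\bibitem{Jo89} P.~T. Johnstone. A constructive closed subgroup theorem for localic groups and groupoids. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 30, 1989.
\bibitem{JT} A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.}, 51(309), 1984.
\bibitem{Ke} J.~L. Kelley. \emph{General Topology}. Van Nostrand, 1955.
\bibitem{Ko} A.~Kock. A Godement theorem for locales. \emph{Math. Proc. Cambridge Philos. Soc.}, 105, 1989.
\bibitem{MW} G.~Manuell and J.~L. Wrigley. Generic bundles over a localic category. arXiv:2605.20407.
\bibitem{Mo86} I.~Moerdijk. Continuous fibrations and inverse limits of toposes. \emph{Compositio Math.}, 58, 1986.
\bibitem{Mo88} I.~Moerdijk. The classifying topos of a continuous groupoid, I. \emph{Trans. Amer. Math. Soc.}, 310, 1988.
\bibitem{Pe} V.~Pestov. On free actions, minimal flows, and a problem by Ellis. \emph{Trans. Amer. Math. Soc.}, 350, 1998.
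\bibitem{Ra} A.~Ramsay. The Mackey--Glimm dichotomy for foliations and other Polish groupoids. \emph{J. Funct. Anal.}, 94, 1990.
\bibitem{RZ} C.~Rosendal and J.~Zielinski. Compact metrizable structures and classification problems. arXiv:1610.00370.
\bibitem{Ta} P.~Taylor. Computably based locally compact spaces. \emph{Log. Methods Comput. Sci.}, 2, 2006.
\bibitem{Te} S.~Teleman. Sur la repr\'esentation lin\'eaire des groupes topologiques. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 74, 1957.
\bibitem{To} C.~Townsend. A classifying localic category for locally compact locales. arXiv:2606.02025.
\bibitem{Ve} J.~J.~C. Vermeulen. Proper maps of locales. \emph{J. Pure Appl. Algebra}, 92, 1994.
\bibitem{Vi93} S.~Vickers. Information systems for continuous posets. \emph{Theoret. Comput. Sci.}, 114, 1993.
\bibitem{Vi04} S.~Vickers. The double powerlocale and exponentiation: a case study in geometric logic. \emph{Theory Appl. Categ.}, 12, 2004.
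\end{thebibliography}

\end{document}
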